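\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Tame propagators and the existence of Feynman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which propagators can be renormalized in Borcherds's formulation of perturbative quantum field theory. Call a propagator tame if, at imaginary separations, its derivatives along the diagonal are all bounded by one fixed power of the distance. We first show that every tame local propagator of positive energy has a Feynman measure, with no assumption on the form of its singularities. We then show that on a Lorentzian spacetime tameness is also necessary, if one is allowed to adjoin a scalar generalized free field. Examples show that this proviso cannot be omitted, and that Borcherds's original hypothesis on the propagator is not sufficient.
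\end{abstract}

\section{Introduction}

Borcherds \cite{B} builds a perturbative quantum field theory out of a Lagrangian and a Feynman measure. The Feynman measures of a given propagator form at most one orbit under renormalization \cite[theorem 15]{B}, \cite{He}, so the main analytic question is whether there are any. We begin with the definitions needed to state our answer.

\begin{definition}
A \textbf{spacetime} is a smooth metrizable manifold $M$ of dimension $d\ge1$ with a closed partial order $\le$. It is \textbf{pointed} if each point has a chart in which $x\le y$ implies $y-x\in V$, for some proper cone $V$. It is \textbf{Lorentzian} if $\le$ is the causal relation of a time-oriented Lorentz metric.
\end{definition}

A proper cone means a closed convex cone containing no line. Globally hyperbolic manifolds are Lorentzian spacetimes. Lorentzian spacetimes are pointed, because closedness and antisymmetry force a causal curve with both ends near a point to stay near that point.

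The fields are sections of a vector bundle of finite rank. In a local frame a propagator is a matrix of distributions $\Delta_{ab}(x,y)$ on $M\times M$. We write everything for even fields, as the signs needed for odd fields affect none of the arguments.

\begin{definition}
A propagator is \textbf{local} if $\Delta_{ab}(x,y)=\Delta_{ba}(y,x)$ where $x$ and $y$ are incomparable. It is \textbf{admissible} if there are proper cones $C_x\subset T_x^*M$ such that each $(x,y;p,q)$ in its wave front set has $-p\in C_x\setminus0$ and $q\in C_y\setminus0$, and has $p+q=0$ if $x=y$.
\end{definition}

This is the positive energy condition in the definition of a cut propagator \cite[definition 7]{B}. We require $p$ and $q$ to be nonzero so that the products below exist. A cut propagator must also be built from smooth functions and powers and logarithms of polynomials, and we do not assume this.

A composite field is a polynomial in the fields and their derivatives, with smooth coefficients. We write $\sum A'\otimes A''$ for the coproduct of $A$ that makes the fields and their derivatives primitive. A distribution on $M^n$ is \textbf{smooth on the diagonal} if each $(p_1,\dots,p_n)$ in its wave front set at a point $(x,\dots,x)$ has $\sum p_i=0$. The following is \cite[definition 9]{B}, written in terms of distributions.

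\begin{definition}\label{measure}
A \textbf{Feynman measure} for $\Delta$ assigns to each tuple $A=(A_1,\dots,A_n)$ of composite fields a distribution $\omega(A)$ on $M^n$ that is smooth on the diagonal. It is symmetric, and linear over smooth functions in each $A_i$. It is $1$ on the empty tuple, and its value on the composite field $1$ vanishes nowhere. Finally it satisfies the \textbf{Gaussian condition}: for each partition of $\{1,\dots,n\}$ into nonempty sets $I$ and $J$, it agrees with
\begin{equation}\label{gauss}
W_I=\sum\omega(A_I')\,\Delta(A_I'',A_J'')\,\omega(A_J')
\end{equation}
on the open set $U_I$ where $x_i\nleqslant x_j$ for all $i\in I$ and $j\in J$. Here $\Delta(A_I'',A_J'')$ is the sum, over all bijections between the fields in $A_I''$ and those in $A_J''$, of the product of the corresponding derivatives of $\Delta(x_i,x_j)$.
\end{definition}

An admissible propagator can be continued to imaginary separations, up to a smooth error. Let $u(x,h)=\Delta_{ab}(x,x+h)$ in a chart near $x_0$. By a \textbf{continuation} of $u$ we mean a smooth function $F(x,z)$, defined for $x$ near $x_0$ and holomorphic in $z\in\R^d+iB$ for some nonempty open convex cone $B$, with two properties. Each $\partial_x^\alpha F$ is bounded for $|z|\le1$ by a multiple of a power of $1/|\Im z|$, and the boundary value of $F$ differs from $u$ by a smooth function near $(x_0,0)$. To get one, choose a proper cone $\Gamma$ whose interior contains $C_{x_0}\setminus0$, and cut off $u$ so close to $(x_0,0)$ that $\hat u(\xi,\eta)$ decreases rapidly outside $\{\eta\in\Gamma,\ |\xi|\le|\eta|\}$. Then put
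\begin{equation}\label{continuation}
F(x,z)=(2\pi)^{-2d}\int_{\eta\in\Gamma}\hat u(\xi,\eta)e^{i(x\xi+z\eta)}\,d\xi\,d\eta,
\end{equation}
with $B$ chosen so that $v\eta\ge c|v||\eta|$ on $B\times\Gamma$ for some $c>0$.

\begin{definition}
An admissible propagator is \textbf{tame} if near each point each of its components has a continuation $F$ such that, for some $s$ \emph{independent of} $\alpha$,
\[ |\partial_x^\alpha F(x,iv)|\le C_\alpha|v|^{-s}\qquad(v\in B,\ |v|\le1). \]
\end{definition}

We will see that this does not depend on the chart or the frame.

\begin{theorem}\label{existence}
Every tame local propagator on a pointed spacetime has a Feynman measure.
\end{theorem}

For the converse we adjoin an independent field, which replaces $\Delta$ by a block diagonal matrix $\Delta\oplus\Delta'$. A \textbf{test propagator} is a scalar propagator given in a chart by $\psi(x)\psi(y)g(y-x)$, where $\psi$ is a real test function and $g$ is tempered with $\hat g\ge0$. It is positive and Hermitian, and is the propagator of a generalized free field multiplied by $\psi$.

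\begin{theorem}\label{converse}
Let $\Delta$ be a local propagator on a Lorentzian spacetime, admissible for the cones dual to the future light cones. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Delta$ is tame.
\item[(b)] Whenever $\Delta'$ is tame and $\Delta\oplus\Delta'$ is local and admissible for some cones, $\Delta\oplus\Delta'$ has a Feynman measure.
\item[(c)] The same holds whenever $\Delta'$ is a test propagator.
\end{enumerate}
\end{theorem}

So any hypothesis on such propagators that guarantees a Feynman measure, and survives the addition of a test propagator, implies tameness. The simpler statements one might hope for are all false.

\begin{theorem}\label{examples}
\begin{enumerate}
\item[(a)] There is a positive Hermitian local propagator on $\R$ that is admissible, is cut in the sense of \cite{B}, and has no Feynman measure.
\item[(b)] There is a positive Hermitian local admissible propagator on $\R$ that has a Feynman measure but is not tame.
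\item[(c)] There is a spacetime, not pointed, with a tame local propagator that has no Feynman measure.
\end{enumerate}
\end{theorem}

Part (a) contradicts the existence theorem \cite[theorem 21]{B} as it is stated; the regularization argument there does not check smoothness on the diagonal. Part (b) and theorem \ref{converse} show that having a Feynman measure is not preserved by admissible direct sums. We give no criterion for an individual propagator that is not tame, and we do not revisit the passage in \cite{B} from a Feynman measure to a field theory.

Several existence theorems are already known. Epstein and Glaser \cite{EG} treated free fields on Minkowski space, and Brunetti and Fredenhagen \cite{BF} treated Hadamard propagators on globally hyperbolic spacetimes. Herscovich \cite{He} gave a complete proof along Borcherds's lines for propagators of cut type satisfying a further hypothesis that he calls manageability, and Dang \cite{D3} used complex powers on analytic spacetimes. The closest work is Dang's generalization \cite{D1,D2} of \cite{BF}. It assumes that, for some $s$, the distributions $r^su(x,rh)$ are bounded in a space $\mathcal D'_\Lambda$ of distributions with given wave front set, where $\Lambda$ is conormal to the diagonal along the diagonal. This holds for Hadamard propagators \cite[chapter 5]{D1}. It implies tameness, and example \ref{strict} shows that it is strictly stronger. Dang also showed that for general distributions a condition on the wave front set alone does not control the wave front set of an extension \cite[chapter 2]{D1}. We know of no earlier necessary condition on the propagator.

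Our induction is that of Epstein and Glaser, in the form due to Popineau and Stora \cite{PS} and used in \cite{BF,D1}. The new point is the estimate carried through the induction. At distance $r$ from the diagonal we test only against functions whose first $\log(1/r)$ or so derivatives obey analytic bounds. There are enough of these to make partitions of unity, and few enough that the estimate can be read off at imaginary separations. We use the standard calculus of wave front sets \cite[chapter 8]{H} freely.

\section{Feynman measures off the diagonal}

This section contains the formal part of the construction, which is essentially in \cite{B,BF,D1}. The propagator is local and admissible. We say that a product satisfies H\"ormander's criterion if no nonempty sum of covectors from the wave front sets of distinct factors is zero.

\begin{lemma}\label{patch}
Suppose that $\omega$ is defined and satisfies definition \ref{measure} in degrees less than $n$. Then in degree $n$ the products in \eqref{gauss} satisfy H\"ormander's criterion on all of $M^n$ and are smooth on the diagonal. The restrictions of the $W_I$ to the $U_I$ patch to a distribution $\omega^\circ(A)$ on the complement of the diagonal, symmetric and multilinear in $A$.
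\end{lemma}

\begin{proof}
Call a nonzero covector one-signed if its components all lie in the cones $C_{x_i}$ or all lie in the cones $-C_{x_i}$. We include in an induction on $n$ the assertion that the wave front sets of $\omega$ contain no one-signed covector.

Divide $\{1,\dots,n\}$ into an ordered list of at least two blocks. Consider a product of one value of $\omega$ for each block and some derivatives of $\Delta(x_i,x_j)$, with $i$ in an earlier block than $j$. For each factor choose a covector that is zero or in its wave front set, and suppose that all components of the sum lie in the cones $C_{x_i}$. The propagators contribute elements of $-C_{x_i}$ to the first block. So the covector chosen for $\omega$ on that block has components in $C_{x_i}$, and is therefore zero. As the cones are proper the contributions of these propagators vanish too, and by admissibility so do their other components. Repeating this for each block shows that all the chosen covectors vanish. For the opposite sign we start at the last block. So the product satisfies H\"ormander's criterion and has no one-signed covector. It is smooth on the diagonal because its factors are.

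Every point off the diagonal lies in some $U_I$: take $I$ to be the set of $i$ for which $x_i$ is a given maximal one of the points. On $U_I\cap U_{I'}$ the Gaussian condition in lower degrees writes $W_I$ as a sum of products as above, with blocks $I\cap I'$, $I\setminus I'$, $I'\setminus I$, and the rest. It writes $W_{I'}$ as the same sum with the two middle blocks exchanged. Points of one middle block are incomparable with points of the other, so the sums agree by locality.

Finally a one-signed covector on the diagonal cannot have sum zero. So an extension of $\omega^\circ(A)$ that is smooth on the diagonal has no one-signed covector, which completes the induction.
\end{proof}

\begin{lemma}\label{two}
If $\Delta$ has a Feynman measure, then for any $A_1,A_2$ there is a distribution $T(x,y)$, smooth on the diagonal, that equals $\Delta(A_1,A_2)(x,y)$ where $x\nleqslant y$ and $\Delta(A_2,A_1)(y,x)$ where $y\nleqslant x$.
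\end{lemma}

\begin{proof}
In degree 1 the values of $\omega$ are smooth functions. The map $\ell(A)=\sum\omega(A')A''$ is multiplication by a nowhere vanishing function plus terms that lower the number of fields, so it is invertible. Take $T=\omega(\ell^{-1}A_1,\ell^{-1}A_2)$.
\end{proof}

\section{Controlled distributions}

We define a class of distributions on $M^n$, show that it is closed under the products of lemma \ref{patch}, and show that an admissible propagator belongs to it just when it is tame.

For a function on $\R^m$ and an integer $N\ge1$ put
\[ \|\varphi\|_N=\max_{|\beta|\le N}N^{-|\beta|}\sup|\partial^\beta\varphi|. \]
Then $\|\varphi\psi\|_N\le2^N\|\varphi\|_N\|\psi\|_N$, and $\|\varphi\|_N\le e^{N'}\|\varphi\|_{N'}$ for $N\le N'$. Multiplying $\varphi$ by, or composing it with, something holomorphic and bounded on a fixed complex neighborhood increases the norm by a factor of at most $C^N$. To see this at a point, replace $\varphi$ by its Taylor polynomial of degree $N$, which is at most $e^{mN}\|\varphi\|_N$ on the unit polydisc, and use Cauchy's inequalities.

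We use Ehrenpreis's cutoff functions \cite[section 1.4]{H}. The $N$-fold convolution of a bump function of radius $\epsilon/N$ and integral 1 has derivatives of $L^1$ norm at most $(CN/\epsilon)^{|\beta|}$ for $|\beta|\le N$. Convolving it with characteristic functions gives cutoffs and partitions of unity whose derivatives obey the same bounds pointwise. We write $\theta_N$ for such a cutoff with $0\le\theta_N\le1$ and $\|\theta_N\|_N\le C^N$, equal to 1 for $|y|\le1/2$ and supported in the unit ball.

\begin{definition}
A set of distributions defined near $0\in\R^m$ has \textbf{type $K$} if, for all sufficiently large $N$, all its elements $u$ satisfy
\begin{equation}\label{type}
|\langle u(ry),\varphi(y)\rangle|\le K^N\|\varphi\|_N\qquad(e^{-N/K}\le r\le1/K)
\end{equation}
for all test functions $\varphi$ supported in the unit ball.
\end{definition}

We may always increase $K$. Replacing the unit ball by another ball, or $\|\varphi\|_N$ by $\|\varphi\|_{2N}$, only changes $K$.

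In a chart we use the coordinates $x=x_1$ and $h=(x_i-x_1)_{i>1}\in\R^m$ on $M^n$, with dual coordinates $\xi=\sum p_i$ and $\eta$. If $u$ is smooth on the diagonal, then near the diagonal its wave front set has no covector with $\eta=0$. So $u$ is a smooth function of $x$ with values in distributions in $h$. Each $\partial_x^\alpha u(x,\cdot)$ has finite order, locally uniformly in $x$, which gives the crude bound
\begin{equation}\label{crude}
|\langle\partial_x^\alpha u(x,ry),\varphi(y)\rangle|\le C_\alpha r^{-\mu_\alpha}\|\varphi\|_{C^{\mu_\alpha}}.
\end{equation}

\begin{definition}
A distribution $u$ that is smooth on the diagonal is \textbf{controlled} at $x_0$ if there is a $K$ such that, for every $\alpha$, the set of $\partial_x^\alpha u(x,\cdot)$ with $|x-x_0|\le1/K$ has type $K$.
\end{definition}

The number $K$ may not depend on $\alpha$, but the meaning of ``sufficiently large $N$'' may. From now on $C$ stands for constants independent of $\alpha$ and $N$. Factors depending only on $\alpha$, and fixed powers of $N$, are absorbed into $C^N$.

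Sums and derivatives of controlled distributions are controlled. A sufficient condition for $u$ to be controlled is that, for some $s$ and every $\varphi$,
\begin{equation}\label{scaling}
r^s\langle u(x,ry),\varphi(y)\rangle\text{ is bounded in $C^\infty$ near $x_0$ as $r\to0$.}
\end{equation}
Indeed, the Banach--Steinhaus theorem then gives \eqref{crude} with $r^{-s}$ in place of $r^{-\mu_\alpha}$. Condition \eqref{scaling} holds for smooth multiples of translation invariant distributions, and in particular for finite sums $\sum c_\gamma(x)\partial^\gamma\delta(h)$ with smooth $c_\gamma$. It also follows from Dang's hypothesis by integrating over $h$.

\begin{lemma}\label{invariance}
Being controlled is independent of the chart, and is preserved by multiplication by smooth functions.
\end{lemma}

\begin{proof}
We have to estimate $\partial_x^\alpha$ of expressions
\[ \langle u(\kappa(x),ry),\,a(x,ry)\,\varphi(r^{-1}H(x,ry))\rangle, \]
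where $\kappa$, $a$, $H$ are smooth, $H(x,\cdot)$ is a local diffeomorphism fixing $0$, and $y$ lies in a fixed ball. Replace $a$ and $H$ by their Taylor polynomials in the second variable, of a high degree depending on $\alpha$. By \eqref{crude} the error is bounded by a fixed $C^k$ norm of $\varphi$. For $r$ less than some $r_\alpha$, the polynomial $r^{-1}H(x,ry)$ is close to its linear part on a fixed complex ball. So the test functions that appear after applying $\partial_x^\alpha$ have $N$th norm at most $C^N\|\varphi\|_{2N}$, and \eqref{type} applies. For $r\ge r_\alpha$ the bound \eqref{crude} is enough.
\end{proof}

\begin{lemma}\label{tails}
Suppose that a bounded set of distributions with a common compact support has type $K$. Let $\Phi$ be a function with $|\partial^\gamma\hat\Phi(\zeta)|\le(1+|\zeta|/N)^{-2N}$ for $|\gamma|\le2N$. Then $|\langle u(ry),\Phi(y)\rangle|\le C^N$ for large $N$ and $e^{-N/K}\le r\le1/K$, where $C$ depends only on $K$ and $m$.
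\end{lemma}

\begin{proof}
Integrating $\partial^\gamma(\zeta^\beta\hat\Phi)$ gives $|\partial^\beta\Phi(y)|\le C^NN^{|\beta|}(1+|y|)^{-2N}$ for $|\beta|\le N$. Cut $\Phi$ into dyadic pieces using the functions $\theta_N(2^{-j}y)$ with $j\ge0$ and $2^jr\le1/K$. By \eqref{type} at the scale $2^jr$, the $j$th piece contributes at most $C^N2^{j(m-N)}$. The rest is supported in $|y|\ge1/(4Kr)$, and contributes at most $C^Nr^{2N-m-\mu}$, where $\mu$ bounds the orders of the distributions.
\end{proof}

\begin{lemma}\label{product}
Let $u_1,\dots,u_l$ be distributions controlled at $x_0$, each depending on some of the points $x_1,\dots,x_n$, with every point occurring. If their product satisfies H\"ormander's criterion, then it is controlled at $x_0$.
\end{lemma}

\begin{proof}
Give each factor its own variables $y_{k,i}$, and write $D^\alpha u_k$ for its derivatives along its diagonal. The translates $(D^\alpha u_k)((x+y_{k,i})_i)$, for $x$ near $x_0$, form a set whose type is independent of $\alpha$. This follows by integrating \eqref{type} over the first point of $u_k$. Applying \eqref{type} to one factor at a time, we see that the same holds for the tensor products
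\[ T(y)=\bigotimes_k(D^{\alpha_k}u_k)((x+y_{k,i})_i). \]
By the Leibniz rule, $\partial_x^\alpha$ of the product at $x$ is a sum of restrictions of these $T$ to the subspace given by $y_{k,i}=h_i$, where $h_1=0$. Choose linear coordinates $(y',y'')$ in which this subspace is $y''=0$.

At the point where all variables equal $x_0$, the wave front set of $\bigotimes u_k$ contains no covector with $\zeta'=0$. For such a covector would have total component zero at $x_2,\dots,x_n$, hence also at $x_1$ by smoothness on the diagonal, contradicting H\"ormander's criterion. So we can cut off $\bigotimes u_k$ near this point, before differentiating and translating, so that each $\hat T$ decreases rapidly outside one fixed cone $\Gamma=\{|\zeta''|\le C|\zeta'|\}$, uniformly in $x$.

The value of the restriction of $T(ry)$ on $\varphi(y')$ is a constant times
\[ \int\hat T(-\zeta)\hat\varphi(r\zeta')\,d\zeta. \]
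Let $\chi$ be a cutoff equal to 1 on $\Gamma$, supported within distance $N$ of $\Gamma$, with $|\partial^\gamma\chi|\le C^{|\gamma|}$ for $|\gamma|\le2N$. Inserting $1-\chi(r\zeta)$ in the integral gives at most $C_\alpha\sup|\varphi|$. Inserting $\chi(r\zeta)$ gives $\langle T(ry),\Phi\rangle$, where $\hat\Phi=\chi(\zeta)\hat\varphi(\zeta')$. For $|\gamma|\le2N$ we have
\[ |\partial^\gamma\hat\varphi(\zeta')|\le C^N\|\varphi\|_{2N}(1+|\zeta'|/N)^{-2N}, \]
and $N+|\zeta|\le C(N+|\zeta'|)$ on the support of $\chi$. So lemma \ref{tails} bounds this part by $C^N\|\varphi\|_{2N}$.
\end{proof}

The next lemma says that a bound on all $x$-derivatives by one power of $r$ can be analytically continued.

\begin{lemma}\label{interpolation}
Let $X$ be an open ball, and let $\Omega=\R^l+iB$ be the tube over an open convex cone. Let $f_r(x,z)$ be continuous on $X\times\Omega$ and holomorphic in $z$, and let $E$ be a nonempty open subset of $iB$. Alternatively let $f_r$ be continuous on $X\times\overline\Omega$, and let $E$ be a nonempty open subset of $\R^l$. Let $\mu,s\ge0$. Suppose that as $r\to0$ we have $f_r=O(r^{-\mu})$ on compact subsets of its domain, and that on $X\times E$ it is smooth in $x$ with $\partial_x^\alpha f_r=O(r^{-s})$ for all $\alpha$. Then $\partial_x^\alpha f_r=O(r^{-\mu-1})$ for all $\alpha$ on compact subsets of $X\times\Omega$.
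\end{lemma}

\begin{proof}
By the two constants theorem, for each compact $L\subset\Omega$ there are a compact $L'\supset L$ in the domain and a $\vartheta>0$ such that holomorphic functions satisfy $\sup_L|f|\le(\sup_E|f|)^\vartheta(\sup_{L'}|f|)^{1-\vartheta}$. (Half discs with diameters in $E$ give this for a small ball, and chains of balls give the general case.) We may decrease $\vartheta$ so that $\vartheta s\le1$. Apply this to the Fourier transform in $x$ of $\psi(x)f_r$, where $\psi$ is a test function. On $L$ we get the bound $O(r^{-\mu-1}(1+|\xi|)^{-\vartheta k})$ for every $k$.
\end{proof}

\begin{theorem}\label{equivalence}
An admissible propagator is tame if and only if its components are controlled at every point.
\end{theorem}

\begin{proof}
Suppose that it is tame. Fix a unit vector $v\in B$ and put $f(z)=\partial_x^\alpha F(x,rz)$. For $|y|\le1$ and $0<t\le1$ we have $|f(y+itv)|\le C_\alpha(rt)^{-\mu_\alpha}$ for some $\mu_\alpha$. By lemma \ref{interpolation} we also have $|f(y+itv)|\le C_{\alpha,\epsilon}r^{-\mu_0-1}$ when $t\ge\epsilon$. Taylor's formula at $t=1$ for $\int f(y+itv)\varphi(y)\,dy$ shows that the boundary value of $f$ takes $\varphi$ to
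\[ \sum_{j<N}\int f(y+iv)\frac{(iv\cdot\partial)^j\varphi}{j!}\,dy+\int_0^1\!\!\int f(y+itv)\frac{(iv\cdot\partial)^N\varphi}{(N-1)!}\,t^{N-1}\,dy\,dt. \]
This is at most $C^N\|\varphi\|_N(C_{\alpha,\epsilon}r^{-\mu_0-1}+C_\alpha r^{-\mu_\alpha}\epsilon^{N-\mu_\alpha})$. Taking $\epsilon=e^{-\mu_\alpha}$ and $r\ge e^{-N}$ gives \eqref{type}.

Conversely suppose that $u$ is controlled, and define $F$ by \eqref{continuation}. Let $\chi$ be a cutoff for $\Gamma$ as in the proof of lemma \ref{product}, and let $v\in B$ be a unit vector. On the support of $\chi$ we have $v\zeta\ge c|\zeta|-2N$. Replacing the characteristic function of $\Gamma$ by $\chi(r\eta)$ therefore changes $\partial_x^\alpha F(x,irv)$ by at most $C_\alpha e^{2N}$. The new integral is $\langle\partial_x^\alpha u(x,ry),\Phi\rangle$ with $\hat\Phi(-\zeta)=\chi(\zeta)e^{-v\zeta}$, and this is at most $C^N$ by lemma \ref{tails}. Taking $N=\lceil K\log(1/r)\rceil$ gives a power of $r$ independent of $\alpha$.
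\end{proof}

\section{Construction of Feynman measures}

We now extend distributions across the diagonal, and use this to prove theorem \ref{existence}. The extension is the usual Taylor subtraction, and the work lies in estimating it.

\begin{lemma}\label{extension}
Let $t$ be a distribution defined for $h\neq0$ near $(x_0,0)$. Suppose that $\R^m\setminus0$ is covered by finitely many open cones $O_I$, and that $t=W_I$ for $h\in O_I$, where $W_I$ is defined near $(x_0,0)$ and smooth on the diagonal. Suppose that $t$ satisfies the estimates for being controlled at $x_0$ whenever $\varphi$ is supported in the shell $1/4\le|y|\le1$. Then near $(x_0,0)$ it has an extension that is smooth on the diagonal, and every such extension is controlled at $x_0$.
\end{lemma}

\begin{proof}
Let $\rho_I(h)$ be a partition of unity subordinate to the $O_I$ and homogeneous of degree 0. Take $K$ to be a large integer, and let $\chi(h)$ be a fixed cutoff of small support, equal to 1 for $|h|\le1/K$. Let $\mu$ bound the orders of the $W_I$, let $k>\mu$ be an integer to be chosen below, and let $Pf$ be the Taylor polynomial of $f(x,h)$ in $h$ of degree less than $k$. Then
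\begin{equation}\label{subtract}
\langle\bar t,f\rangle=\sum_I\langle W_I,\rho_I\,(f-\chi Pf)\rangle
\end{equation}
defines an extension of $t$, as the functions on the right are $C^\mu$. If $Pf=0$, the dyadic decompositions of $f$ used below converge in $C^\mu$ after multiplication by $\rho_I$, so they compute $\langle\bar t,f\rangle$.

We first prove \eqref{type} for $\partial_x^\alpha\bar t(x,\cdot)$, with a larger $K$. Suppose that $\|\varphi\|_N=1$ and $e^{-N/2K}\le r\le1/K$. By Taylor's theorem $\varphi=\theta_N\sum_{|\gamma|<N}c_\gamma y^\gamma+\varphi_1$, where
\[ \sum|c_\gamma|\le e^{mN},\qquad|\partial^\beta\varphi_1(y)|\le C^NN^{|\beta|}|y|^{N-|\beta|}\quad(|\beta|\le N). \]
There are three kinds of terms.
\begin{itemize}
\item Cut $\varphi_1$ into dyadic pieces using the functions $\theta_N(2^jy)$. The $j$th piece, rescaled to the shell, has norm at most $C^N2^{-jN}$. For $j\le N/2K$ the hypothesis applies at the scale $2^{-j}r$. For larger $j$ we have $1/r\le e^j$, so \eqref{crude} for the $W_I$ bounds the contribution by $C^N2^{-jN}(2e)^{j\mu_\alpha}$. For large $N$ the total is at most $C^N$.
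\item If $|\gamma|\ge k$, cut $\theta_Ny^\gamma$ into pieces using the functions $\theta_{N+Kj}(2^jy)$. The hypothesis applies to the $j$th piece with $N+Kj$ in place of $N$, and bounds its contribution by $C^{N+Kj}2^{-j|\gamma|}$. This $C$ depends on neither $\alpha$ nor $k$. We fix $k$ with $2^k>2C^K$, and then the total is at most $2C^N$.
\item If $|\gamma|<k$, the value of $\bar t$ on $\theta_N(h/r)h^\gamma$ is the value of $t$ on $(\theta_N(h/r)-\chi)h^\gamma$. This is a sum of $O(N)$ dyadic pieces to which the hypothesis applies, and one piece at a fixed distance from the diagonal. The factor $r^{-m-|\gamma|}$ from rescaling is at most $C^N$.
\end{itemize}
As $N$ can be taken arbitrarily large, this also shows that $\bar t$ is smooth in $x$ as a distribution in $h$. We increase $K$ so that \eqref{type} holds for $\bar t$.

Next we show that $\bar t$ is smooth on the diagonal at each point $(x_1,0)$ with $x_1$ near $x_0$. Given $a>0$, choose a cutoff $\psi=\psi_1(x)\psi_2(h)$, equal to 1 near this point, with support so small that each $\widehat{\psi W_I}$ decreases rapidly for $|\eta|\le(a+1)|\xi|$. We have to show that $\widehat{\psi\bar t}$ decreases rapidly for $|\eta|\le a|\xi|$. Fix any $b\ge K$ and put
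\[ N=\lceil b\log|\xi|\rceil,\qquad r=LN/|\xi|, \]
where $L\ge1$ is a constant chosen below. Then $r\ge e^{-N/K}$. We split $\psi\bar t$ using $\theta_N(h/r)$. Since $\|\theta_N(y)e^{-iry\eta}\|_N\le C^N$, integration by parts in $x$ and \eqref{type} bound the Fourier transform of the inner part by $O(C^N|\xi|^{-j})$ for every $j$. This decreases rapidly, as $C^N$ is at most a fixed power of $|\xi|$.

The outer part is $\sum\chi_I\psi W_I$, where the $\chi_I(h)$ are Ehrenpreis cutoffs, supported in the intersection of $O_I$ with the unit ball, with $|\partial^\beta\chi_I|\le(CN/r)^{|\beta|}$ for $|\beta|\le N$. If $L$ is large enough this gives $|\hat\chi_I(\eta')|\le Ce^{-N}(|\xi|/|\eta'|)^N$. In the convolution
\[ \int\widehat{\psi W_I}(\xi,\eta-\eta')\hat\chi_I(\eta')\,d\eta' \]
the region $|\eta'|\le|\xi|$ gives a rapidly decreasing function, and the rest gives $O(e^{-N}|\xi|^{\mu+m})=O(|\xi|^{\mu+m-b})$. As $b$ is arbitrary and $\psi$ does not depend on it, this proves smoothness on the diagonal.

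Any other extension differs from $\bar t$ locally by a finite sum $\sum c_\gamma(x)\partial^\gamma\delta(h)$. If it is smooth on the diagonal then the $c_\gamma$ are smooth, so it is controlled.
\end{proof}

\begin{proof}[Proof of theorem \ref{existence}]
We construct by induction a Feynman measure whose values are controlled at every point. In degree 1 let $\omega(A)$ be the constant term of $A$. Suppose that $\omega$ has been constructed in degrees less than $n$. By theorem \ref{equivalence} and lemmas \ref{patch} and \ref{product}, the distributions $W_I$ are controlled. Take a chart in which $x\le y$ implies $y-x\in V$. The conditions
\[ x_j-x_i\notin V\qquad(i\in I,\ j\notin I) \]
define an open cone $O_I$ in the variable $h$, contained in $U_I$. These cones cover $\R^m\setminus0$, because $V$ defines a partial order on $\R^d$. An Ehrenpreis partition of unity on the shell now shows that $\omega^\circ(A)$ satisfies the hypotheses of lemma \ref{extension}.

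It remains to choose the extensions multilinearly. By splitting the filtration by degree and order, we can write the bundle of composite fields as a direct sum of bundles of finite rank. For each $n$-tuple of summands, $\omega^\circ$ has locally finitely many components, which we extend by lemma \ref{extension}. We glue the local extensions with a partition of unity, and then average over permutations. The result extends $\omega^\circ$, so it satisfies the Gaussian condition. It is smooth on the diagonal, so by the last assertion of lemma \ref{extension} it is controlled.
\end{proof}

\section{Necessity of tameness}

In this section we prove theorem \ref{converse}. Theorem \ref{existence} shows that (a) implies (b). Test propagators satisfy \eqref{scaling}, so (b) implies (c). We assume (c), fix a chart near a point $x_0$, and show that $u(x,h)=\Delta_{ab}(x,x+h)$ is controlled at $x_0$. The idea is to form a loop from $\Delta$ and a test propagator, and then continue analytically in the metric used to define the test propagator.

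Put $u'(x,h)=\Delta_{ba}(x+h,x)$, and let $V$ be a proper cone as in the definition of a pointed spacetime. Taking $\Delta'=0$, lemma \ref{two} gives a Feynman propagator $u_F$, smooth on the diagonal, equal to $u$ for $h\notin V$ and to $u'$ for $h\notin-V$. Put $u_{\bar F}=u+u'-u_F$. Let $\mu$ bound the orders in $h$ of all these distributions for $x$ near $x_0$, and fix a non-integer $\nu>\mu+2$.

Choose a small open ball $\mathcal Q$ of Lorentzian quadratic forms, positive on timelike vectors, whose future cones lie strictly inside the future cones of the metric near $x_0$. Choose a form $Q_1$ whose future cone lies strictly inside all of these, and let $\Gamma$ be its dual cone. For $Q\in\mathcal Q$ the function $(r^2-Q(z))^\nu$ is holomorphic on the future tube of $Q$, where $Q$ takes no values in $[0,\infty)$. Let $g_{Q,r}$ be its boundary value. For $c$ in the real Banach space $\mathcal B=\ell^1(\mathcal Q\times(0,2])$ put
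\[ g=\sum c_{Q,r}\,g_{Q,r},\qquad g_F=\sum c_{Q,r}\,(r^2-Q(h)+i0)^\nu. \]
These are $C^{\mu+1}$ functions of polynomial growth, and $g_F$ is even. We have $g=g_F$ outside $V$, and $g=\overline{g_F}$ outside $-V$. The support of $\hat g$ lies in a closed cone strictly inside $\Gamma$.

Let $X$ be a small ball around $x_0$, and let $\chi(h)$ be a cutoff of small support equal to 1 near 0.

\begin{lemma}\label{moments}
Let $w$ be $u_F$ or the complex conjugate of $u_{\bar F}$. For every $\beta$ with $|\beta|$ sufficiently large, the functions
\[ x\mapsto\langle w(x,h),h^\beta\chi(h)(r^2-Q(h)+i0)^\nu\rangle\qquad(Q\in\mathcal Q,\ 0<r\le2) \]
form a bounded subset of $C^\infty(X)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a real cutoff of small support, equal to 1 on $X+\operatorname{supp}\chi$. We first write $\psi(x)\psi(y)g(y-x)$ as a difference of two test propagators to which (c) applies. It does not change if we multiply $g$ by a suitable real even cutoff. The resulting function $g_1$ has a real bounded Fourier transform, decreasing rapidly outside $\Gamma$. So there is a $g_0$ with $\hat g_0\ge|\hat g_1|$, where $\hat g_0$ is a multiple of the characteristic function of $\Gamma$ plus an even rapidly decreasing function. Then $g_0$ is a multiple of the boundary value of $(-Q_1)^{-d/2}$ plus an even smooth function. Incomparable points of $\operatorname{supp}\psi$ have a difference that is spacelike for all our forms, and $g_0$ and $g_1$ are even there. So $g_0$ and $g_0+g_1$ give local test propagators. Their direct sums with $\Delta$ are admissible if we use the cone $\Gamma$ on $\operatorname{supp}\psi$.

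Apply lemma \ref{two} to these two direct sums, with $A_1$ and $A_2$ the products of the $a$th and $b$th fields with the new field, and subtract. This gives a distribution $T$, smooth on the diagonal, equal to $ug(h)$ for $h\notin V$ and to $u'g(-h)$ for $h\notin-V$. So off the diagonal
\[ T=u_Fg_F,\qquad ug(h)+u'g(-h)-T=u_{\bar F}\,\overline{g_F}. \]
Here products defined by H\"ormander's criterion agree with products by $C^{\mu+1}$ functions, as we see by mollifying $g$. The left sides have no covector with $\eta=0$ in their wave front sets. A distribution supported on the diagonal is killed on a compact set by $h^\beta$ for large $|\beta|$. So for each $c\in\mathcal B$ the function $m_\beta(c)=\langle w,h^\beta\chi g_F\rangle$ is smooth on $X$ for all large $|\beta|$.

Each $m_\beta$ is a continuous linear map from $\mathcal B$ to $C^0(X)$. Let $\mathcal B_j$ be the subspace on which $m_\beta$ is smooth for all $|\beta|\ge j$. It is a Fr\'echet space under the norm of $\mathcal B$ together with the $C^\infty$ seminorms of these $m_\beta$. The union of the $\mathcal B_j$ is $\mathcal B$, so one of them is not meagre. By the open mapping theorem \cite[theorem 2.11]{R} it equals $\mathcal B$ and has the same topology. So for $|\beta|\ge j$ the map $m_\beta$ is bounded from $\mathcal B$ to $C^\infty(X)$.
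\end{proof}

Define an analytic map $\sigma$ from $\R^d$ to a bounded subset of $\R^l$, with coordinates $\sigma_0$ and $\sigma_{ij}$ for $i\le j$, by
\[ \sigma_0=\frac1{1+|y|^2},\qquad\sigma_{ij}=\frac{y_iy_j}{1+|y|^2}. \]

\begin{lemma}\label{sphere}
Let $w$ and $\beta$ be as in lemma \ref{moments}, and let $\Psi$ be a test function supported in a fixed ball of $\R^l$. For every $\alpha$, for $x$ in a smaller ball, for large $N$, and for $e^{-N}\le r\le1$, we have
\[ |\langle\partial_x^\alpha w(x,ry),\,y^\beta\chi(ry)(1+|y|^2)^\nu\,\Psi(\sigma(y))\rangle|\le C^N\|\Psi\|_N. \]
\end{lemma}

\begin{proof}
Consider $\langle w,h^\beta\chi\,(ar^2-Q(h))^\nu\rangle$ as a function of a complex number $a$ and a complex quadratic form $Q$. It is holomorphic on the tube where $\Im a>0$ and $\Im Q$ is negative definite. It is continuous on the closure, and bounded on compact subsets uniformly in $r$. By lemmas \ref{moments} and \ref{interpolation} all its $x$-derivatives are $O(1/r)$ on compact subsets of the tube. The tube contains the forms
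\[ ar^2-Q(h)=i(r^2+|h|^2)(1+\zeta\cdot\sigma(h/r)) \]
for small $\zeta\in\C^l$. The coefficient of $\zeta^\gamma\sigma^\gamma$ in $(1+\zeta\cdot\sigma)^\nu$ has absolute value at least $|\binom{\nu}{|\gamma|}|$, which decreases only like a power of $|\gamma|$ because $\nu$ is not an integer. So Cauchy's inequalities bound the pairing in the lemma, for $\Psi=\sigma^\gamma$, by $C_\alpha r^{-s}C^{|\gamma|}$, with $s$ independent of $\alpha$.

Write $\partial_x^\alpha G(x,\zeta)$ for the pairing with $\Psi=e^{i\zeta\cdot\sigma}$ and $\zeta$ real. Summing the exponential series gives the first of the bounds
\[ |\partial_x^\alpha G|\le C_\alpha r^{-s}e^{C|\zeta|},\qquad|\partial_x^\alpha G|\le C_\alpha\bigl((1+|\zeta|)/r\bigr)^{s_\alpha}, \]
and the second holds for some $s_\alpha$ because $\partial_x^\alpha w$ has finite order. We may assume that $s\ge s_0$. Apply the interpolation inequality between $C^k$ norms in $x$, using the second bound for $G$ itself and the first for derivatives of very high order. This gives
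\[ |\partial_x^\alpha G|\le C_{\alpha,\epsilon}r^{-s}e^{\epsilon|\zeta|}\qquad\text{for every }\epsilon>0. \]
Now integrate against $\hat\Psi(\zeta)$, which is at most $C^N\|\Psi\|_N(1+|\zeta|/N)^{-N}$. Use the last bound for $|\zeta|\le N/\epsilon$ and the polynomial bound elsewhere. The result is at most $C^N\|\Psi\|_N(r^{-s}+r^{-s_\alpha}\epsilon^N)$, and we take $\epsilon=e^{-s_\alpha}$.
\end{proof}

We can now finish the proof of theorem \ref{converse}. Suppose that $\varphi$ is supported in a fixed closed ball on which some coordinate does not vanish, say $y_1>0$. Fix a large $j$, and put
\[ \varphi_i=\tfrac12\,y_1^{-2j-i}(1+|y|^2)^{-\nu}\varphi\qquad(i=0,1). \]
The analytic map $\pi(\sigma)=(\sigma_{1k}/\sqrt{\sigma_0\sigma_{11}})_k$, defined for $\sigma_0,\sigma_{11}>0$, takes $\sigma(y)$ to whichever of $\pm y$ has positive first coordinate. Multiplying $\varphi_i\circ\pi$ by an Ehrenpreis cutoff gives a function $\Psi_i$ with $\Psi_i(\sigma(y))=\varphi_i(y)+\varphi_i(-y)$ and $\|\Psi_i\|_N\le C^N\|\varphi\|_N$. Then
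\[ \varphi=(1+|y|^2)^\nu\bigl(y_1^{2j}\,\Psi_0\circ\sigma+y_1^{2j+1}\,\Psi_1\circ\sigma\bigr). \]
By lemma \ref{sphere} and a partition of unity, $u_F$ and $u_{\bar F}$ satisfy the estimates for being controlled for all $\varphi$ supported in the shell $1/4\le|y|\le1$. So does $u$, because it equals $u_F$ outside $V$ and $u_{\bar F}$ outside $-V$. Apply lemma \ref{extension} to $u$, with the single cone $\R^d\setminus0$. As $u$ is itself an extension that is smooth on the diagonal, it is controlled. So $\Delta$ is tame by theorem \ref{equivalence}.\qed

\section{Examples}

We first show that tameness is weaker than the usual scaling hypotheses, and then give three examples that prove theorem \ref{examples}. The line $\R$ has its usual order, so that every propagator on it is local, and has the cones $C_x=[0,\infty)$. We use the fact that the wave front set of a tempered distribution lies in the asymptotic cone of the support of its Fourier transform \cite[lemma 8.1.7]{H}.

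\begin{example}\label{strict}
A tame propagator not satisfying \eqref{scaling}. Put $\lambda_k=2^k$ and $G_k(z)=\exp(ik^2(z-1/z))$, and let $\Delta(x,x+h)$ be the boundary value of
\[ F(x,z)=\sum_{k\ge1}\lambda_k^{-1}e^{i\lambda_kx}G_k(\lambda_k^2z). \]
We have $|G_k(z)|\le e^{-\Im z}$ on the upper half plane. So the $k$th term has frequencies $\xi=\lambda_k$ and $\eta\ge\lambda_k^2$, the propagator is admissible, and $F$ is a continuation. It is tame with $s=0$, because $|G_k(iv)|\le e^{-2k^2}$.

If \eqref{scaling} held at every point, it would hold uniformly by periodicity. Take $r=\lambda_k^{-2}$ and $\varphi=\chi\overline{G_k}$, with $\chi$ a bump function on $(1/2,1)$. The Fourier coefficient at frequency $\lambda_k$ in $x$ then bounds $\lambda_k^{\alpha-1-2s}$ by a polynomial in $k$, for every $\alpha$. This is false.
\end{example}

\begin{example}
A cut propagator with no Feynman measure. On $\R$ take the locally integrable function
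\[ \Delta(x,y)=\frac1{x^2+y^2+i(x-y)}=\int_0^\infty e^{-\tau(x^2+ix)}\,e^{-\tau(y^2-iy)}\,d\tau. \]
The integral shows that it is positive and Hermitian. It is smooth away from the origin, and its Fourier transform
\[ \pi\int_0^\infty e^{-((p+\tau)^2+(q-\tau)^2)/4\tau}\,\frac{d\tau}{\tau} \]
decreases rapidly outside every conic neighborhood of the ray through $(-1,1)$. So it is admissible. It is the boundary value from $\Im y>0$ of a power of a polynomial, and is also a smooth multiple of a power of the real polynomial $(x^2+y^2)^2+(x-y)^2$. So it is cut.

Suppose that it has a Feynman measure. Lemma \ref{two} gives a $T$, smooth on the diagonal and equal to $1/(x^2+y^2+i|x-y|)$ off it. Put $x=w+h$ and $y=w-h$, and let $\chi$ be an even cutoff equal to 1 near 0. For large $j$, multiplication by $h^{2j}$ removes the ambiguity on the diagonal near the origin. Integrating $h^{2j}\chi(h)T$ over $h$ shows that
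\[ \int_0^\infty\frac{h^{2j}\chi(h)}{w^2+h^2+ih}\,dh \]
is a smooth function of $w$ near 0. It is even, so by Whitney's theorem \cite{W} it is a smooth function of $\lambda=w^2\ge0$. Its $2j$th derivative in $\lambda$ is
\[ (2j)!\int_0^\infty\frac{h^{2j}\chi(h)\,dh}{(\lambda+h^2+ih)^{2j+1}}=(2j)!\,i^{-2j-1}\log(1/\lambda)+O(1), \]
as we see by splitting the integral at $h=\lambda$. This is unbounded, which proves part (a).
\end{example}

\begin{example}
A positive propagator that has a Feynman measure but is not tame. On $\R$ let $\Delta=\sum_{k\ge1}\Delta_k$, where
\[ \Delta_k(x,y)=\lambda_k^{-1}\sum_{j=1}^{n_k}\overline{f_{kj}(x)}f_{kj}(y),\qquad f_{kj}(y)=e^{ij\lambda_k^2y}(1+a_{kj}e^{i\lambda_ky}). \]
At the $k$th step we choose first $n_k$, then an integer $\lambda_k$ with $\log\lambda_k\ge n_k+k\lambda_{k-1}$ (where $\lambda_0=1$), and then a unit vector $a_k\in\C^{n_k}$. Let $Y$ be the Banach space of absolutely convergent sums of exponentials $e^{i(px+qy)}$ with integers $p<0<q$ and $|p+q|\le\sqrt q$. Then $\Delta_k=O(\lambda_k^{-1/2})$ in $Y$, so $\Delta$ is admissible, positive, and Hermitian.

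It is not tame, whatever the choices. Otherwise \eqref{type} would hold uniformly in $x$ by periodicity. At the scale $r=2\pi\lambda_k^{-2}$, the coefficient of $e^{i\lambda_kx}$ in $\Delta(x,x+ry)$ is $\lambda_k^{-1}G(y)$, where $G(y)=\sum_ja_{kj}e^{2\pi i(j+1/\lambda_k)y}$. Take $N=\lceil2K\log\lambda_k\rceil$ and $\varphi=\theta_N\overline G$. Then $\|\varphi\|_N\le C^N$ and $\int G\varphi\ge1$. So $\lambda_k^{\alpha-1}\le C^N$ for every $\alpha$ and all large $k$, which is impossible.

To construct a Feynman measure we use the Fr\'echet spaces $X_{s,\delta}$, for $s\ge0$ and $0<\delta\le1/2$, of distributions $u$ on $\R^n$ such that
\[ \widehat{\psi u}(p)=O\bigl(R^s(1+|\xi|/R^{1-\delta})^{-j}\bigr),\qquad R=1+|p|,\quad\xi=\sum p_i, \]
for all test functions $\psi$ and all $j$. Their elements are smooth on the diagonal. Each product in \eqref{gauss} is a continuous multilinear map from two copies of $X_{s,\delta}$ and some copies of $Y$ to $X_{s',\delta}$, with $s'$ independent of $\delta$. It is enough to check this with a uniform bound when the propagators are single exponentials, with frequencies $(p_e,q_e)$. Put $q=\sum q_e$. If $q$ exceeds a large multiple of $R$, the Fourier transform of the last factor is evaluated at a momentum whose size and sum are both comparable to $q$, so it is $O(q^{-\infty})$. Otherwise all momenta are $O(R)$, and $\xi$ is the sum of the total momenta of the two outer factors up to $O(R^{1/2})$. Both cases give the required bound.

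Define a Feynman measure $\omega_k$ for $\Delta_1+\dots+\Delta_k$, on tuples $A$ of monomials, by applying \eqref{subtract} and averaging over permutations. By the bound on products we can use a Taylor degree depending only on $A$. These operations commute with translations. So each extension \eqref{subtract} is a finite sum $\sum e^{i\xi x}w_\xi(h)$, and in particular is smooth on the diagonal. If $A$ has at most $k$ fields then $\xi=m\lambda_k+\xi_0$ with $|m|\le k$ and $|\xi_0|\le k\lambda_{k-1}$, and multiplying $a_k$ by $e^{i\vartheta}$ multiplies $w_\xi$ by $e^{im\vartheta}$.

For $A$ of degree $n\ge2$ put $\delta=8^{1-n}$ and $r=\lambda_k^{-1-\delta/2}$. With $\chi$ the cutoff in \eqref{subtract}, we impose the conditions
\begin{equation}\label{vanishing}
\langle w_\xi,h^\gamma\chi(h/r)\rangle=0\qquad(m\neq0,\ |\gamma|\le k)
\end{equation}
for all $A$ with at most $k$ entries, fields, and derivatives. Their number $l$ depends only on $k$ and $\lambda_{k-1}$, and we take $n_k>l$. Then they have a solution $a_k$ on the unit sphere, by the Borsuk--Ulam theorem for the circle group. (Otherwise, taking conjugates and powers to make the weights equal, we would get a map $\C P^{n_k-1}\to\C P^{l-1}$ that is nonzero on $H^2$.)

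We claim that for each $A$ of degree $n$ there is an $s$ with
\[ \omega_k(A)-\omega_{k-1}(A)=O(\lambda_k^{-\delta/8})\quad\text{in }X_{s,\delta/8}. \]
The difference is zero in degree 1. Write $\lambda=\lambda_k$. By induction and the bound on products, the differences of the $W_I$ are $O(\lambda^{-\delta})$ in some $X_{s',\delta}$. So the difference of the extensions is a sum of $O(\log\lambda)$ terms $e^{i\xi x}w(h)$, where $w$ is $O(\lambda^{-\delta})$ in a space of distributions of fixed order $\mu$. The terms with $m=0$ have $|\xi|\le\log\lambda$, and so satisfy the claim.

For a term with $m\neq0$ we have $w=w_\xi$, and $|\xi|$ is comparable to $\lambda$. If $|\eta|\ge\lambda^{1+\delta/4}$ then $|\xi|=O(|\eta|^{1-\delta/8})$, and the bound just given is enough. So it remains to show that the localized Fourier transform of $w$ is $O(\lambda^{-\infty})$ for $|\eta|\le\lambda^{1+\delta/4}$. Split $w$ using $\chi(h/r)$. In the inner part expand $e^{-ih\eta}$ to any fixed order $j$. By \eqref{vanishing} only the remainder survives, and it contributes $O(r^{-\mu}\lambda^{-j\delta/4})$. The outer part is obtained from the frequency $\xi$ components of the $W_I$ by multiplying by cutoffs with derivatives $O(r^{-|\beta|})$. By the definition of $X_{s',\delta}$, these components have localized Fourier transforms $O(\lambda^{-\infty})$ for $|\eta|\le\lambda^{1+\delta}$. As $1/r=\lambda^{1+\delta/2}$, the outer part also contributes $O(\lambda^{-\infty})$. This proves the claim.

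So each $\omega_k(A)$ converges in one of the spaces $X_{s,\delta}$. The limits are smooth on the diagonal, and satisfy the Gaussian condition for $\Delta$ by continuity of the products. This proves part (b).
\end{example}

\begin{example}
A spacetime that is not pointed. Order $\R^2$ by putting $(t,x)\le(t',x')$ if $t'-t\ge|\kappa(x')-\kappa(x)|$, where $\kappa(x)=xe^{-1/x^2}$. The function
\[ g(z)=\exp\bigl(iz-(-iz)^{1/2}-(-iz)^{-1/2}\bigr) \]
is holomorphic on the upper half plane and positive on the imaginary axis. On the real line it is a Schwartz function, flat at 0, with $\hat g$ supported in $[1,\infty)$. Let $b\ge0$ be a bump function on $(1,2)$, let $\chi$ be a cutoff equal to 1 near 0, and put $\lambda_k=2^k$. Define
\[ \Delta=\sum_{k\ge k_0}\lambda_k^{-1}b(\lambda_kx)\,b(-\lambda_kx')\,g(\lambda_k^2(t'-t))\bigl(1-\chi(e^{\lambda_k}(t'-t))\bigr). \]
For large $k_0$ this vanishes at incomparable points, so it is local. The terms containing $\chi$ have a smooth sum because $g$ is flat at 0. In the $k$th remaining term the time frequency is at least $\lambda_k^2$, while the Fourier transform in space decreases rapidly beyond $\lambda_k$. So $\Delta$ is admissible, with $C_x$ the ray through $dt$. At the scale $r$ only terms with $\lambda_k\ge1/r$ contribute, and for these each integration by parts in $t'$ gains a factor $1/(r\lambda_k^2)\le1/\lambda_k$. So \eqref{scaling} holds and $\Delta$ is tame.

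Suppose that there is a Feynman measure, and take $T$ from lemma \ref{two}. Off the diagonal it is the bounded function equal to $\Delta$ for $t>t'$ and to its transpose for $t<t'$. Multiply it by $(t-t')^j$ for large $j$, and by a cutoff near the diagonal, and integrate over $(t',x')$. The result must be smooth near the origin. But for $x>0$ it is
\[ \sum_k\bigl(c\lambda_k^{-2j-4}+O(\lambda_k^{-\infty})\bigr)b(\lambda_kx),\qquad c=\int b\,\int_0^\infty\tau^jg(-\tau)\,d\tau, \]
and rotating the contour shows that $c\neq0$. This function has zeros accumulating at $x=0$ but is not flat there, so it is not smooth. This proves part (c).
\end{example}

\end{document}
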